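\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\enc}{enc}

\title{Rationality Is Decidable for Affine Recursion Schemes\\ of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The uninterpreted solution of a higher-order recursion scheme is a rational
$\lambda$-term, but the normal form of that term is usually not rational. For
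schemes of order one, Stearns's regularity test decides whether it is. We prove
that the question is decidable for affine schemes of every order. More
generally, it is decidable for all schemes whose calls exchange a bounded number
of messages along every branch, also when the normal form contains binders. The
proof concerns tree stack automata that cross every edge of their memory a
bounded number of times. If such an automaton generates a rational tree, then
every long branch of its memory has a segment that can be deleted or repeated
without effect. For unrestricted schemes of order two we show that the question
is at least as hard as the Skolem problem.
\end{abstract}

\section{Introduction}

This paper studies when a higher-order recursive definition has a finite-state
meaning. Ad\'amek, Milius and Velebil~\cite{AMV} proved that every guarded
higher-order recursion scheme has a unique uninterpreted solution among the
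\emph{rational} $\lambda$-terms, those represented by a tree with finitely many
subtrees. Their semantics does not use $\beta$-reduction. For a simply typed
scheme in the sense of Damm~\cite{Damm}, the tree that the scheme generates is
the infinite normal form of this rational term~\cite{Aehlig}. Normalization can
lead out of the rational terms, and we ask whether one can decide when it does.
In programming terms: can a given higher-order program be replaced by a finite
automaton?

Monadic second-order logic is decidable on the generated tree~\cite{Ong}, so the
tree can be compared with any \emph{given} rational tree. Rationality is
therefore semi-decidable. What is missing is a bound on the size of the
candidates that have to be tried.

\begin{exa}\label{ex:intro}
Consider the rules
\begin{align*}
\s S&=F\,I\,I, &
F\,\varphi\,\psi&=\s a\,\bigl(F\,(B\,\varphi)\,(C\,\psi)\bigr)\,
                        \bigl(\varphi\,(\psi\,W)\bigr), & I\,x&=x,\\
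B\,\varphi\,x&=\s b\,(\varphi\,x), &
C\,\psi\,x&=\s c\,(\psi\,x), & W&=\s b\,W .
\end{align*}
The generated tree has a spine of $\s a$'s with side branches
$\s b^n\s c^n\s b^\omega$. It is not rational, and no scheme of order one
generates it. If $\s c$ is replaced by $\s b$, the parameters still grow without
bound and are still evaluated, but the tree becomes rational.
\end{exa}

Both schemes are \emph{affine}: along each branch a functional argument is used
at most once. Affine schemes are \emph{bounded}, meaning that along each branch
every call sends a bounded number of messages to its caller and its callees
(Definition~\ref{def:bounded}).

Our main result is that rationality is decidable for bounded schemes of every
order, safe or not, and that a finite presentation of the tree can be computed
when there is one (Theorem~\ref{thm:main}). The same holds when the normal form
is itself a $\lambda$-term and rationality is understood as in~\cite{AMV}
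(Theorem~\ref{thm:binders}).

We do not settle the problem for unrestricted schemes. Section~\ref{sec:lower}
shows that it changes character there: already at order two, deciding
rationality means deciding whether a linear recurrence sequence has a zero.

\smallskip\noindent
\textbf{Related Work.}
Schemes of order one correspond to deterministic pushdown
automata~\cite{Courcelle}. For these, regularity was shown decidable by
Stearns~\cite{Stearns}, and Valiant~\cite{Valiant} improved the bound. Every
scheme of order one is affine, so our theorem contains this decidability result,
though with a much larger bound. The plan of showing that a long stack has a
segment which the future cannot detect is Stearns's. A pushdown automaton reads
such a segment once and discards it. Here the segment is revisited and
rewritten, differently on different branches, and this is the new difficulty.
Over unary terminals, schemes of order two lead to morphic words, whose ultimate
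periodicity was shown decidable by Durand~\cite{Durand} and
Mitrofanov~\cite{Mitrofanov}.

Clairambault and Murawski~\cite{CM} introduced affine schemes with additive
products and characterized them by the restricted tree stack automata of
Denkinger~\cite{Denkinger}. They showed that these schemes are strictly more
expressive than those of order one and incomparable with those of order two,
and that without additives only rational trees arise. Section~\ref{sec:schemes}
is a variant of their translation, phrased in the spirit of game semantics and
traversals~\cite{Ong}. Cutting and pasting along crossing sequences goes back to
Hennie~\cite{Hennie}. We know of no earlier regularity test for these schemes or
automata.

The companion problem of equivalence is decidable at order
one~\cite{Senizergues}, and Xiao and Sun~\cite{XS} proved it undecidable at order
four. Our algorithm needs no equivalence test between two schemes. In
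Section~\ref{sec:lower} we borrow from~\cite{BPS,XS} the idea of recording a
sequence of tests in a product of differences.

\section{Schemes as Automata}\label{sec:schemes}

\begin{notation}
Types are built from $o$ by $\to$. The order of $o$ is $0$, and the order of
$\alpha_1\to\dots\to\alpha_r\to o$ is one more than the largest order of the
$\alpha_i$. We fix a finite signature $\Sigma$ of terminals; a terminal of arity
$n$ has type $o^n\to o$.

A \emph{scheme} $G$ has finitely many typed nonterminals, among them $\s S$ of
type $o$, and one rule
\[F\,x_1\dots x_n=t_F\]
for each nonterminal $F$. Here $t_F$ is an applicative term of type $o$ over the
terminals, the nonterminals and the parameters $x_i$. The order of $G$ is the
largest order of the type of a nonterminal.

The tree $T(G)$ is obtained from $\s S$ by rewriting at the head until a
terminal appears there, and then continuing with its arguments. A node is
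labelled $\bot$ if no terminal ever appears. The subtree of $t$ at address $u$
is $t|_u$. A tree is \emph{rational} if it has finitely many distinct subtrees.
\end{notation}

\begin{defi}
A scheme is \emph{affine} if, in every right-hand side, any two occurrences of
the same parameter of a type other than $o$ lie in two different arguments of
type $o$ of some subterm $h\,t_1\dots t_j$.
\end{defi}

Parameters of type $o$ are unrestricted. We now describe an evaluation strategy
that keeps all data local.

\begin{defi}\label{def:eval}
The \emph{evaluation} of $G$ maintains a finite tree of \emph{calls}, each
labelled by a nonterminal. Adjacent calls exchange \emph{messages}. A message
has a list of arguments, which are values of the sender and remain stored there.
A \emph{value} of a call labelled $F$ is either an occurrence of a subterm of
$t_F$, or a \emph{reference} $\langle m,i\rangle$ to the $i$-th argument of a
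message $m$ that the call has received. The parameter $x_i$ of a call is
identified with $\langle m,i\rangle$, where $m$ is the message that created the
call.

One call is active. It holds a list $v_0,\dots,v_r$ of values such that
$v_0\,v_1\dots v_r$ has type $o$. Initially there is a single call, labelled
$\s S$, with the list $t_{\s S}$. The steps are as follows.
\begin{enumerate}[(1)]
\item If $v_0=h\,t_1\dots t_j$ with $j\ge1$, replace $v_0$ by $h,t_1,\dots,t_j$.
\item If $v_0$ is a terminal, output it, choose $i\in\{1,\dots,r\}$, and
continue with the list $v_i$.
\item If $v_0$ is a nonterminal $F$, create a new child labelled $F$ and send it
a message with arguments $v_1,\dots,v_r$. The child becomes active with the list
$t_F$.
\item If $v_0=\langle m,i\rangle$, send a message $m'$ with arguments
$v_1,\dots,v_r$ to the sender of $m$. That call becomes active with the list
$v,\langle m',1\rangle,\dots,\langle m',r\rangle$, where $v$ is the $i$-th
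argument of $m$. We say that this argument is \emph{invoked}.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:correct}
The evaluation outputs the branch of $T(G)$ selected by its choices. To see
this, let a reference denote what the corresponding argument denotes, and let a
subterm denote the closed term obtained by substituting for its parameters. This
is well defined, because the arguments of a message refer only to earlier
messages. Steps (1) and (4) preserve the term denoted by the list, and step (3)
rewrites it at the head. In a sequence of steps (1) and (4) the head refers to
earlier and earlier messages, so every such sequence is finite.
\end{rem}

\begin{defi}\label{def:bounded}
A scheme is \emph{$K$-bounded} if, whatever the choices, no call sends more than
$K$ messages. It is \emph{bounded} if it is $K$-bounded for some $K$.
\end{defi}

\begin{prop}\label{prop:affine}
Every affine scheme is bounded.
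\end{prop}

\begin{proof}
(a) \emph{After an argument of type $o$ of a message $m$ has been invoked, no
argument of $m$ is invoked again.}

Say that $\langle m,i\rangle$ \emph{depends} on $m$ and on all messages on which
the $i$-th argument of $m$ depends. A subterm depends on the messages on which
its parameters depend. The arguments of $m$ depend only on earlier messages.
After any step, the active list depends only on messages on which it depended
before and on the message just sent. When an argument of $m$ of type $o$ is
invoked, the list consists of that argument alone. So neither this list nor any
later one depends on $m$.

(b) \emph{In an affine scheme no argument of a message is invoked twice.}

Consider the first violation, at the $i$-th argument of $m$. By (a) its type is
not $o$. The reference $\langle m,i\rangle$ has been at the head of the list
twice.

Suppose that $m$ was sent in step (4). The reference then entered the list when
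$m$ arrived. It is not an argument of a terminal, so it was stored as one
argument of the receiver's next message. It comes to the head only when that
argument is invoked, so there was an earlier violation.

Suppose that $m$ created its receiver, so that the reference is a parameter
$x_i$. Up to the violation, each occurrence of a subterm of the receiver's
right-hand side has come to the head at most once. This follows by induction on
its depth: an argument enters the list when the enclosing application is split,
and comes to the head only by step (2) or by being invoked. Hence two different
occurrences of $x_i$ have come to the head. They lie in different arguments of
type $o$ of one application, and both of these arguments have come to the head.
This is impossible in step (2), which keeps only one argument, and by (a) it is
impossible for two arguments of a message.

(c) Give types the weights
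$w(\alpha_1\to\dots\to\alpha_r\to o)=1+\sum_i w(\alpha_i)$. A reference has the
weight of its type. A subterm $h\,t_1\dots t_j$ of type $\alpha$, with $j\geq0$,
has weight $w(\alpha)+\sum_i w(t_i)$.

When a call becomes active with a value $v$ at the head, it sends at most one
message before it ceases to be active. The arguments of that message have total
weight less than $w(v)$. Consider the total weight of the values that the call
has stored and that have not yet been invoked, counting $t_F$ as stored at the
start. By (b) this number decreases with every message that the call sends. So a
call labelled $F$ sends at most $w(t_F)$ messages.
\end{proof}

\begin{defi}[cf.~\cite{Denkinger,CM}]
A \emph{tree stack automaton} $\A$ has a finite set $Q$ of states and a finite
set $\Gamma$ of labels. Its memory is the tree $\{1,\dots,\kappa\}^*$, in which
all nodes are initially blank. The head starts at the root in an initial state.
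The state and the label under the head determine a new label for that node and
one of the following actions.
\begin{enumerate}[(1)]
\item A \emph{silent step}: change the state, and either stay, move to a
specified child, or move to the parent. The last is impossible at the root.
\item An \emph{output step} $f(q_1,\dots,q_n)$, where $f\in\Sigma$ has arity
$n$: choose $i\in\{1,\dots,n\}$ and enter the state $q_i$ without moving.
\end{enumerate}
A configuration $c$ generates a tree $T(c)$. If silent steps lead from $c$ to an
output action $f(q_1,\dots,q_n)$, then the root is $f$ and its subtrees are
generated by the $n$ successor configurations. Otherwise $T(c)=\bot$. We write
$T(\A)$ for the tree of the initial configuration.

The \emph{path} of a run is its sequence of choices. A \emph{history} is a
finite run $H$ from the initial configuration, and $T(H)$ is the tree of its
last configuration. The automaton is \emph{$K$-bounded} if no history crosses an
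edge of the memory more than $K$ times.
\end{defi}

If $H'$ extends $H$ by a run with path $v$, then $T(H')=T(H)|_v$. The trees
$T(H)$ are exactly the subtrees of $T(\A)$.

\begin{lem}\label{lem:translate}
From a scheme $G$ and a number $K\geq1$ one can construct a $2K$-bounded
automaton $\A_{G,K}$ with a state $\s{stop}$ that is reachable iff $G$ is not
$K$-bounded. If $G$ is $K$-bounded, then $T(\A_{G,K})=T(G)$.
\end{lem}

\begin{proof}
The automaton performs the evaluation, with one memory node for each call and
one move of the head for each message. When a call is about to send its
$(K+1)$-st message, the automaton enters $\s{stop}$ and remains there. Thus a
call has at most $K$ children, and an edge carries at most $2K$ messages.

A message is named by its edge and its serial number on that edge. The label of
a node records its nonterminal, its position among its siblings, the numbers of
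messages on its edges, and the arguments that it has stored. The state holds the
active list or the message in transit. All these data range over finite sets,
since the lengths of the lists are bounded by the types. Now apply
Remark~\ref{rem:correct}.
\end{proof}

\section{Runs as Products}\label{sec:runs}

Edges lying on one branch of the memory cut it into a top region, some middle
regions and a bottom region. A middle region has an upper and a lower boundary
edge; the top region has only a lower one and the bottom region only an upper
one. Nodes are addressed relative to the highest node of their region. The
automaton cannot see addresses, so regions can be stacked in other orders.

\begin{defi}
A \emph{piece} is a region together with a finite, possibly empty, sequence of
events in it. The region is initially blank. A top piece starts in the initial
configuration, and any other piece starts with an entry through its upper edge.
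While the head is inside the region, it performs steps of $\A$. When a step
takes it out through a boundary edge, the piece either ends or continues with an
entry through the same edge, in an arbitrary state.

The \emph{crossing sequence} of a piece at a boundary edge lists the states in
which the head arrives after crossing that edge, in either direction. A piece
$V'$ \emph{extends} $V$ if it has the same region and the events of $V$ are an
initial segment of those of $V'$. The extension is \emph{silent} if it adds no
output step.
\end{defi}

\begin{lem}\label{lem:glue}
Suppose that the lower crossing sequence of $V$ equals the upper crossing
sequence of $W$. Then the events of $V$ and $W$ interleave to a piece $VW$ on the
two regions stacked. The product of a top piece and a bottom piece is a history.
If $V'$ and $W'$ extend $V$ and $W$, and $V'W'$ is defined, then $V'W'$ extends
$VW$.
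\end{lem}

\begin{proof}
Start reading $V$, and switch to the other piece at each crossing of the common
edge. The states match because the crossing sequences agree. Stop when the piece
being read has no further event.

At that moment all crossings of the common edge have been read. The other piece
is then either empty or has just been left through that edge for the last time.
It could continue only by an entry through the same edge, so it is exhausted as
well. The same procedure applied to $V'$ and $W'$ first produces $VW$.
\end{proof}

The product is associative, and every history is the product of its
restrictions to the regions of any such decomposition.

\begin{notation}
Let $\rho\in Q^*$. A \emph{$\rho$-cell} is a middle piece both of whose crossing
sequences are $\rho$. A \emph{$\rho$-frame} is a pair $(A,B)$ of a top piece and
a bottom piece, both with crossing sequence $\rho$. For a sequence
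$V_1,\dots,V_m$ of $\rho$-cells and $0\le a<b\le m$ we write
\[V_{a,b}=V_{a+1}\cdots V_b .\]
This is again a $\rho$-cell. At the end of the history $AV_1\cdots V_mB$ the head
is in $A$ if $|\rho|$ is even, and in $B$ if $|\rho|$ is odd.
\end{notation}

\begin{lem}\label{lem:reach}
It is decidable whether a given state of a $K$-bounded automaton is reachable.
Consequently, from a bounded scheme one can compute a number $K$ for which it is
$K$-bounded.
\end{lem}

\begin{proof}
Take a shortest history ending in the given state. If two edges on one branch
had the same nonempty crossing sequence, we could delete the cell between them
without changing the final state. So the history visits only nodes of depth at
most $|Q^{\le K}|$. There are finitely many configurations confined to these
nodes, and we search them. For the second claim, test $\A_{G,1},\A_{G,2},\dots$
until $\s{stop}$ is unreachable.
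\end{proof}

\section{Neutral Loops}\label{sec:loops}

\begin{asm}
Throughout this section $\A$ is a $K$-bounded automaton, $K\ge1$, and $T(\A)$ is
rational. We fix a number $D$ such that any two subtrees of $T(\A)$ which agree
at all addresses of length at most $D$ are equal. We write $S$ for the set of
sequences over $Q$ whose length is odd and at most $K$.
\end{asm}

We have no bound on $D$. It is used inside the proof below, but it does not
enter the numbers that we compute.

\begin{defi}
A triple $(X,Y,Z)$ of $\rho$-cells is \emph{neutral} if, for every $\rho$-frame
$(A,B)$, the tree
\[T(A\,X\,Y^n\,Z\,B)\]
is the same for all $n\ge0$.
\end{defi}

\begin{thm}\label{thm:loops}
There are numbers $m_0\le m_1\le\dots\le m_K$, computable from $|Q|$ and $K$
alone, with the following property. If $|\rho|\ge K-j$, then for any $\rho$-cells
$V_1,\dots,V_{m_j}$ there are $a<b<c<d$ such that $(V_{a,b},V_{b,c},V_{c,d})$ is
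neutral.
\end{thm}

The proof is by induction on the number $j$ of crossings that remain. We first
show that a suitable cell can be deleted if it lies behind very many others. The
head can reach it within $D$ outputs only by a silent sweep, and a silent sweep
uses up a crossing. We then use the induction hypothesis a second time, to put
that many cells in front of it without changing the subtree in question.

\begin{proof}
Put $m_0=3$. If $|\rho|\ge K$, no run can cross a boundary edge of the frame
again. The tree then depends only on the piece of the frame that contains the
head, so every triple is neutral.

Let $j>0$ and $|\rho|=K-j$; longer sequences are covered by the induction
hypothesis, since we choose $m_j\ge m_{j-1}$. We treat the case that $|\rho|$ is
even, so that the head is above the cells. For odd $|\rho|$ one exchanges
``upper'' and ``lower'' and reverses all products. Nothing in the argument
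distinguishes the two directions.

\smallskip\noindent
(1) \emph{The choice of the cells.}
The \emph{silent type} of a $\rho$-cell $V$ is the set of all pairs
$(\sigma,\sigma')\in S\times S$ such that $V$ has a silent extension with upper
crossing sequence $\rho\sigma$ and lower crossing sequence $\rho\sigma'$.

Colour each pair $a<b$ by the silent type of $V_{a,b}$. By Ramsey's theorem
there is a homogeneous set of indices, as large as we wish provided that $m_j$
is large enough. Let $W_1,W_2,\dots$ be the products of the cells between its
consecutive members. All the cells $W_{a,b}$ have the same silent type $E$.

The relation $E$ is transitive. Indeed, by Lemma~\ref{lem:glue}, silent
extensions of $W_1$ for $(\sigma,\sigma')$ and of $W_2$ for $(\sigma',\sigma'')$
multiply to a silent extension of $W_1W_2$ for $(\sigma,\sigma'')$.

Put
\[\Delta=\{\sigma\in S:(\sigma,\sigma)\in E\}.\]
For every $\sigma\in\Delta$ and every $i$, choose a silent extension
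$W_i^\sigma$ of $W_i$ that is a $\rho\sigma$-cell. Colour each quadruple
$a<b<c<d$ by the set of those $\sigma\in\Delta$ for which
$(W^\sigma_{a,b},W^\sigma_{b,c},W^\sigma_{c,d})$ is neutral. Let
\[r=|S|\cdot m_{j-1}.\]
A second application of Ramsey's theorem gives a homogeneous set of $r+5$
indices. The two Ramsey numbers involved define $m_j$; the numbers of colours
are at most $2^{|S|^2}$ and $2^{|S|}$.

The colour of this homogeneous set is all of $\Delta$. For let
$\sigma\in\Delta$. Since $|\rho\sigma|>|\rho|$, the induction hypothesis applies
to the $\rho\sigma$-cells between consecutive members of the set. It yields a
quadruple from the set whose colour contains $\sigma$.

Name the $r+4$ products between consecutive members of the set
\[U_1,\ \dots,\ U_r,\ X,\ Y,\ Z,\ R .\]
They have the following properties.
\begin{enumerate}[(a)]
\item Every product of consecutive ones has silent type $E$.
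\item For each $\sigma\in\Delta$, the cells $X,Y,Z$ have silent extensions
$X^\sigma,Y^\sigma,Z^\sigma$ which are $\rho\sigma$-cells and form a neutral
triple.
\end{enumerate}
We shall prove that $(U_1\cdots U_rX,\;Y,\;ZR)$ is neutral. Fix a $\rho$-frame
$(A,B)$.

\smallskip\noindent
(2) \emph{Let $p\ge(D+1)(|S|+1)$, and let $P_1,\dots,P_p$ be any $\rho$-cells of
silent type $E$. Then the tree of
\[H_n=A\,P_1\cdots P_p\,X\,Y^n\,Z\,R\,B\]
does not depend on $n$.}

All the $T(H_n)$ are subtrees of $T(\A)$, so it suffices to compare them at an
address $u$ with $|u|\le D$. Let $e_0,\dots,e_p$ be the boundary edges of the
cells $P_i$. Continue $H_n$ as far as possible with a path that is a prefix of
$u$. Until the head crosses $e_p$, this run does not depend on $n$. If it never
crosses $e_p$, then the label at $u$, or the absence of this address, does not
depend on $n$ either.

Otherwise let $t_i$ be the time at which the run first crosses $e_i$. It makes
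at most $D$ output steps. So there are $i$ and $k=i+|S|+1\le p$ such that it is
silent from $t_i$ to $t_k$. Stop the run at $t_k$, and let $v$ be its path, a
prefix of $u$. The crossing sequences of $e_i,\dots,e_k$ are now
$\rho\sigma_i,\dots,\rho\sigma_k$. All these $\sigma_l$ lie in $S$, because the
head has passed to the other side of each of these edges. The sequence
$\sigma_k$ consists of a single state $q$.

The cells between $e_i$ and $e_k$ have been extended silently. Hence
$(\sigma_l,\sigma_{l+1})\in E$ for $i\le l<k$. Among the $|S|+1$ sequences
$\sigma_i,\dots,\sigma_{k-1}$ two are equal, say $\sigma_g=\sigma_h=\sigma$ with
$g<h$. Transitivity gives
\[(\sigma,\sigma)\in E\qquad\text{and}\qquad(\sigma,\sigma_k)\in E .\]
We use this to assemble a run that sweeps over all the remaining cells. Take
\begin{itemize}
\item the part $A'$ of the extended history above $e_g$, at time $t_k$;
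\item silent extensions $P'_{g+1},\dots,P'_p$ of $P_{g+1},\dots,P_p$ for the
pair $(\sigma,\sigma)$;
\item a silent extension $R'$ of $R$ for the pair $(\sigma,\sigma_k)$;
\item the piece $B'$ consisting of $B$ followed by an entry in state $q$.
\end{itemize}
None of these depends on $n$. By Lemma~\ref{lem:glue},
\[H'_n=A'\,P'_{g+1}\cdots P'_p\;X^\sigma\,(Y^\sigma)^n\,Z^\sigma\;R'\,B'\]
is a history extending $H_n$. The output steps that it adds are those added in
$A'$. These are all the output steps of the stopped run, so
$T(H'_n)=T(H_n)|_v$. By (b), this tree does not depend on $n$. As $v$ is a
prefix of $u$, the trees $T(H_n)$ agree at $u$.

\smallskip\noindent
(3) \emph{The tree of
\[J_n=A\,U_1\cdots U_r\,X\,Y^n\,Z\,R\,B\]
does not depend on $n$.}

Let now $e_0,\dots,e_r$ be the boundary edges of the cells $U_i$. Runs
continuing $J_n$ do not depend on $n$ until they cross $e_r$. So it suffices to
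take such a run, stop it at its first crossing of $e_r$, and prove that
$T(J_n)|_v$ does not depend on $n$, where $v$ is its path. Let $J'_n$ be the
extended history, so that $T(J'_n)=T(J_n)|_v$.

In $J'_n$ the crossing sequence of each $e_i$ is $\rho\sigma_i$ for some
$\sigma_i\in S$. Since $r=|S|\cdot m_{j-1}$, some $\sigma$ occurs for at least
$m_{j-1}+1$ of these edges. The pieces of $J'_n$ between them are
$\rho\sigma$-cells, and they do not depend on $n$. The induction hypothesis
therefore gives $a<b<c<d$ and a factorization
\[J'_n=A'\,X'\,Y'\,Z'\,B'_n\]
at the edges $e_a,e_b,e_c,e_d$, in which $(X',Y',Z')$ is neutral. The cell $Y'$
extends $U_{b,c}$.

For $p\ge1$, let $J_{n,p}$ be obtained from $J_n$ by replacing $U_{b,c}$ with
$(U_{b,c})^p$, and put
\[J'_{n,p}=A'\,X'\,(Y')^p\,Z'\,B'_n .\]
By Lemma~\ref{lem:glue}, $J'_{n,p}$ extends $J_{n,p}$. All added steps are taken
above the cell $X$, and they do not depend on $n$. Hence neither does their path
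$v_p$. Neutrality of $(X',Y',Z')$ gives
\begin{equation}\label{eq:transfer}
T(J_n)|_v=T(J'_n)=T(J'_{n,p})=T(J_{n,p})|_{v_p}.
\end{equation}
In $J_{n,p}$ the part between $A$ and $X$ is a product of at least $p$ cells,
each of silent type $E$ by (a). For large $p$, part (2) shows that $T(J_{n,p})$
does not depend on $n$. By \eqref{eq:transfer}, neither does $T(J_n)|_v$.

This proves (3), and thus the neutrality of $(U_1\cdots U_rX,\,Y,\,ZR)$.
\end{proof}

\section{Rational Solutions}\label{sec:rational}

\begin{thm}\label{thm:bound}
From a $K$-bounded tree stack automaton $\A$ and the number $K$ one can compute
a number $N$ such that $T(\A)$, if it is rational, has at most $N$ distinct
subtrees.
\end{thm}

\begin{proof}
Suppose that $T(\A)$ is rational, and put $h=|Q^{\le K}|\cdot m_K$. For a
subtree $t$, choose a history $H$ with $T(H)=t$ and with the least number of
steps.

If $H$ visited a node of depth $h+1$, then $m_K+1$ of the edges leading to that
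node would have the same nonempty crossing sequence $\rho$. By
Theorem~\ref{thm:loops} we could write $H=AXYZB$ with $(X,Y,Z)$ neutral. The cell
$Y$ contains a step, so $AXZB$ would be a shorter history with the same tree.

Thus $H$ stays among the $n$ nodes of depth at most $h$, and we can take
$N=|Q|\cdot n\cdot|\Gamma|^n$.
\end{proof}

\begin{thm}\label{thm:main}
It is decidable whether a bounded scheme, of any order, generates a rational
tree. If it does, a finite graph unfolding to that tree can be computed. In
particular, this holds for all affine schemes.
\end{thm}

\begin{proof}
Given $G$, compute $K$ by Lemma~\ref{lem:reach}. Then compute $N$ for $\A_{G,K}$
by Lemma~\ref{lem:translate} and Theorem~\ref{thm:bound}. There are finitely many
trees $t$ over $\Sigma\cup\{\bot\}$ with at most $N$ subtrees, and we can list
finite graphs for them. It remains to test $T(G)=t$ for each of them.

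By Ong's theorem~\cite{Ong}, it is decidable whether the tree generated by a
given scheme satisfies a given monadic second-order sentence. To account for
$\bot$, let $G'$ have the right-hand sides $\s e\,t_F$, for a new unary terminal
$\s e$. Then $T(G)$ arises from $T(G')$ by erasing finite chains of $\s e$'s and
replacing infinite ones by $\bot$. So $T(G)=t$ is a monadic second-order property
of $T(G')$.

Affine schemes are bounded by Proposition~\ref{prop:affine}.
\end{proof}

\begin{rem}
Clairambault and Murawski~\cite{CM} give effective translations, in both
directions, between their multiplicative-additive schemes and tree stack
automata that are \emph{restricted}: for some $k$, every run enters every node
from its parent at most $k$ times. Such an automaton is $2k$-bounded, and $k$ can
be found as in Lemma~\ref{lem:reach}. With their translations,
Theorem~\ref{thm:bound} and Ong's theorem also decide rationality for these two
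classes.
\end{rem}

We now allow the normal form to contain binders, so that it is a
$\lambda$-$\Sigma$-term as in~\cite{AMV}.

\begin{notation}
A \emph{scheme with binding} may use an additional terminal $\lambda$ of type
$(o\to o)\to o$. Application in the output is an ordinary binary terminal. When
rewriting reaches $\lambda\,s$, we output the binder $\lambda x$ for a fresh
variable $x$ and continue with $s\,x$. This defines a closed, possibly infinite
term $\mathrm{nf}(G)$. As in~\cite{AMV}, it is called \emph{rational} if it is
$\alpha$-equivalent to a rational tree with named variables.

Let $G^\flat$ be the ordinary scheme in which $\lambda$ is replaced by a
nonterminal $\Lambda$ with the rule
\[\Lambda\,\varphi=\ell\,(\varphi\,\s 0)\,(\varphi\,\s 1),\]
for new terminals $\ell,\s0,\s1$. We call $G$ \emph{bounded} if $G^\flat$ is.
The new rule is affine, so this holds whenever $G$ is affine.
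\end{notation}

\begin{thm}\label{thm:binders}
For bounded schemes with binding, it is decidable whether $\mathrm{nf}(G)$ is a
rational $\lambda$-term.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $\mathrm{nf}(G)$ is rational
iff $T(G^\flat)$ is.

For a term $t$ and a map $\chi$ from its free variables to $\{\s0,\s1\}$, define
a tree $\enc(t,\chi)$ by keeping all terminals and $\bot$ and putting
\[\enc(x,\chi)=\chi(x),\qquad
\enc(\lambda x.t,\chi)=
\ell\bigl(\enc(t,\chi[x\mapsto\s0]),\,\enc(t,\chi[x\mapsto\s1])\bigr).\]
Rewriting commutes with replacing variables by constants. Therefore
$T(G^\flat)=\enc(\mathrm{nf}(G),\emptyset)$. Its subtrees are exactly the trees
$\enc(t,\chi)$, where $t$ is a subterm of $\mathrm{nf}(G)$ and $\chi$ is
arbitrary. Every subterm has finitely many free variables, since they are bound
above it. So if $\mathrm{nf}(G)$ is rational, then $T(G^\flat)$ is rational.

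Conversely, let $T(G^\flat)$ have $n$ subtrees. For each subterm $t$, the map
$\chi\mapsto\enc(t,\chi)$ is injective. Hence $t$ has at most
$b=\lfloor\log_2n\rfloor$ free variables. This map also determines $t$ up to
$\alpha$-conversion. Indeed, the shape of $t$ is obtained by going left at every
$\ell$. The variable at a leaf is identified by giving the value $\s1$ to one
binder or free variable at a time, and observing when that leaf becomes $\s1$.
There are finitely many such maps with at most $b$ variables, so there are
finitely many subterms up to renaming of free variables.

Fix a list of $b+1$ names. Going down from the root, name the variable of each
subterm $\lambda x.t$ by the first name not used for a free variable of
$\lambda x.t$. Each subtree of the resulting tree is determined by its class up
to renaming and by the names of its free variables. So this tree is rational.
\end{proof}

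\section{Unbounded Schemes}\label{sec:lower}

In a bounded scheme, whether a loop is neutral is governed by finite
combinatorics. If a functional argument may be composed with itself, a loop can
become neutral at an iteration that is determined by arithmetic.

\begin{prop}\label{prop:skolem}
From an integer linear recurrence sequence $(u_n)$ one can construct a scheme of
order two whose tree is rational iff $u_n=0$ for some $n$.
\end{prop}

\begin{proof}
Separating positive and negative parts, write $u_n=i_n-j_n$, where $i_n$ and
$j_n$ are the first two coordinates of $M^nx$ for a matrix $M$ and a vector
$x\in\N^k$ with entries in $\N$. Use terminals $\s a,\s b$ of arity one, $\s f$
of arity two and $\s c$ of arity three. Numerals of type $o\to o\to o$ are built
by the rules
\[\s{Zero}\,y\,z=z,\qquad \s{One}\,y\,z=\s f\,z\,y,\qquad
\s{Add}\,m\,m'\,y\,z=m\,y\,(m'\,y\,z).\]
The remaining rules are
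\begin{align*}
L\,y&=\s f\,(L\,y)\,y, &
C\,m\,y\,z&=m\,y\,(\s f\,(L\,y)\,z),\\
\s{Fix}\,p&=p\,(L\,(\s{Fix}\,p)), &
\s{Step}\,m\,p\,q\,y&=p\,\bigl(C\,m\,(p\,y)\,(q\,y)\bigr),
\end{align*}
and
\[F\,\vec m\,p\,q=\s c\,(\s{Fix}\,p)\,(\s{Fix}\,q)\,
\bigl(F\,(M\vec m)\,(\s{Step}\,m_1\,p\,q)\,(\s{Step}\,m_2\,p\,q)\bigr),
\qquad \s S=F\,x\,\s a\,\s b .\]
Here $M\vec m$ and $x$ are written with $\s{Zero}$, $\s{One}$ and $\s{Add}$.

For the numeral $i$, the tree $C_i(y,z)$ defined by $C$ is an infinite comb all
of whose side subtrees are $y$, except for the $(i+1)$-st, which is $z$. Thus
$C_i(y,y)=L(y)$. For $y\ne z$ we have $C_i(y,z)=C_j(y,z)$ iff $i=j$.

At the $n$-th call of $F$, the last two arguments denote operations $p_n,q_n$ on
trees, where $p_0=\s a$, $q_0=\s b$ and
\[p_{n+1}(y)=p_n\bigl(C_{i_n}(p_ny,q_ny)\bigr),\qquad
q_{n+1}(y)=p_n\bigl(C_{j_n}(p_ny,q_ny)\bigr).\]
By induction, each $p_n$ is given by a rational context in which the variable
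occurs, and occurs only at depths greater than $n$. In particular $p_n$ is
injective. The $q_n$ are rational contexts as well.

Suppose that no $u_n$ is zero. By induction, $p_n(y)\ne q_n(y)$ for all $n$ and
all trees $y$. Hence the trees $\s{Fix}\,p_n$ and $\s{Fix}\,q_n$ are distinct.
For $n\geq1$ they both begin with the context $p_{n-1}$, so they agree at all
depths less than $n$. A rational tree cannot have such a sequence of pairs of
subtrees.

Suppose that $u_N=0$. Then $p_{N+1}=q_{N+1}$, and for all $n>N$ we get
$p_{n+1}=q_{n+1}=p_n\circ L\circ p_n$. The unique solution of $t=p_n(L(t))$ then
also solves $t=p_{n+1}(L(t))$. So all the trees $\s{Fix}\,p_n$ and
$\s{Fix}\,q_n$ with $n>N$ coincide. Each of the trees $\s{Fix}\,p_n$ and
$\s{Fix}\,q_n$ is rational, and therefore so is the generated tree.
\end{proof}

The Skolem problem, whether a linear recurrence sequence has a zero, was open
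for decades. Decision procedures were announced only in December 2026;
see~\cite{Skolem}, and~\cite{Vojta} for a derivation from Vojta's conjecture. Any
extension of Theorem~\ref{thm:main} to all schemes of order two would contain
such a procedure.

\section{Conclusions}

We proved that it is decidable whether the normal form of an affine recursion
scheme is rational, at every order and with or without binders. The only feature
of affine schemes that we used is that each call exchanges a bounded number of
messages. The core of the proof is Theorem~\ref{thm:loops}, which turns the mere
existence of a finite presentation into a computable bound on its size.

That bound is a tower of exponentials whose height is linear in $K$, and we have
no matching lower bound. We have not decided rationality for all schemes of
order two, where Proposition~\ref{prop:skolem} shows that number theory must
enter. The method also gives no test for the equivalence of two affine schemes,
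since it relies on one of the trees having finitely many subtrees.

\end{document}
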